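# Memory-induced autoresonance and the asymptotic times of the fractionally damped Duffing oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the forced double-well Duffing oscillator with Grünwald–Letnikov damping of small order $\alpha$ and forcing amplitude $F=f\alpha$. Simulations have shown amplitude jumps, peaks of the asymptotic time and a resonance-like response at large damping. For explicit open sets of parameters and initial conditions, we determine the motion as $\alpha\to0$, uniformly up to infinite time. In the underdamped regime the oscillator creeps to the bottom of its well. In the overdamped regime the fading memory sweeps the natural frequency through the fixed forcing frequency. The oscillator then locks to the forcing and reaches an amplitude of order one. There is a sharp threshold $f_c$, given by explicit series. Above it the oscillation lasts forever, and below it the oscillation collapses at a time $e^{(c+o(1))/\alpha}$, where $c$ is explicit and diverges as $f\uparrow f_c$.

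## I. Introduction

A dynamical system can stay for a long time in a state that looks steady and then leave it abruptly [1]. Materials with memory are natural candidates for this behavior, since their relaxation has no single time scale. Creep, for instance, can delay the snap-through of a viscoelastic structure [2]. Power-law memory is commonly modeled by a fractional derivative, which at small order acts partly as a spring [3].

The fractionally damped Duffing oscillator has mostly been explored by simulation [4]. Coccolo, Seoane, Lenci and Sanjuán [5] computed its amplitude and its *asymptotic time*, the time needed to reach the steady state. At large damping they found an amplitude jump as $\alpha$ varies, a peak of the asymptotic time at the jump, and otherwise a decreasing trend of that time. Later simulations mapped the resonance-like response over wider parameter ranges [6] and treated coupled oscillators [7]. These works give no law for the jump or the asymptotic time, and we know of no proof of such a law.

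The mechanism we identify is autoresonance, the persistent phase locking of a nonlinear oscillator under slow detuning. Capture at small amplitude is classical for ordinary differential equations [8,9], and so is the loss of locking when dissipation exceeds the work of the force [10,11]. There the sweep is imposed from outside. Here all parameters are constant. The sweep comes from the memory, depends on the solution itself, and takes a time exponentially long in $1/\alpha$.

Our goal is to follow the solution through all of this evolution. The main result is Theorem 2. It gives the amplitude and phase at all long times, the threshold for the amplitude jump, and the exponential rate of the asymptotic time.

In Sec. II we describe the model and reduce its memory to one slow variable. Sec. III computes the amplitudes of the resonant orbits. Secs. IV and V treat the underdamped and overdamped cases, and Sec. VI discusses the results and their limits.

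## II. Model description

We study

$$\ddot x+\mu D^\alpha x-x+x^3=f\alpha\cos\omega t,\qquad x(0)=x_0,\quad \dot x(0)=v_0, \tag{1}$$

with $0<\mu<1$ and $f>0$. The Grünwald–Letnikov derivative has lower terminal $0$. On $C^1$ functions it equals the Riemann–Liouville derivative, and it has the diffusive representation [12]

$$D^\alpha x=\int_0^\infty(x-\mathcal F_\xi x)\,d\nu,\qquad \mathcal F_\xi x=\xi\int_0^te^{-\xi(t-s)}x(s)\,ds,\qquad d\nu=\frac{\sin\pi\alpha}{\pi}\xi^{\alpha-1}d\xi .$$

Two integrations turn (1) into a Volterra equation with continuous kernel. Its solution is therefore unique and exists as long as it is bounded.

Following the stroboscopic criterion of [5], we define the asymptotic time with tolerance $\varepsilon$ by

$$T_{as}(\varepsilon)=\inf\{T:\ |x(t+2\pi n/\omega)-x(t)|\le\varepsilon\ \text{ for all }t\ge T,\ n\in\mathbb N\}.$$

We write

$$b=1-\mu,\qquad L=\ln(1/\alpha),\qquad \delta=\alpha^2L^2,\qquad \sigma(t)=(1+t)^{-\alpha}.$$

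Limits are taken as $\alpha\to0$ with $\mu,\omega,f,x_0,v_0$ fixed. Positive constants $c,C$, and all $O$ and $o$ terms, are uniform in $t$.

### A. The frozen oscillator

The motion will stay close to orbits of

$$\ddot x-bx+x^3=\mu y \tag{2}$$

with $y$ slowly varying. Let $x_e(y)$ be the largest equilibrium. The closed orbits around it have action–angle coordinates $(I,\theta)$, frequency $\Omega(I,y)$ and expansion

$$x=X(I,\theta,y)=M(I,y)+\sum_{n\ge1}a_n(I,y)\cos n\theta,$$

with $\theta=0$ at the right turning point. As usual at a nondegenerate center, $z=\sqrt{2I}e^{i\theta}$ is a smooth coordinate, including at $I=0$. Put

$$A=\frac{a_1}2,\qquad d=\frac{\pi\mu}4\sum_{n\ge1}na_n^2 .$$

Both $A/\sqrt I$ and $d/I$ are smooth and positive. Moreover, $\Omega(0,y)^2=3x_e^2-b$ increases with $y$.

For $y=0$, an orbit with turning points $0<x_-\le x_+$ has $\Omega=\sqrt2\,\mathrm{AGM}(x_-,x_+)$, where AGM is the arithmetic–geometric mean. This frequency decreases from $\sqrt{2b}$ as the energy grows.

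All estimates below hold until $(z,y)$ leaves a fixed compact set on which $\Omega>\omega/2$. The proofs of the theorems show that it never leaves.

### B. Reduction of the memory

Let $m(t)=M(I(t),y(t))$ be the mean of the frozen orbit through $(x(t),\dot x(t))$. Define the memory variable by

$$y=\int_0^\alpha\mathcal F_\xi x\,d\nu+\int_\alpha^1\mathcal F_\xi m\,d\nu . \tag{3}$$

This is a regular Volterra equation for $y$, with $y(0)=0$. We also need

$$K(t)=\int_0^1\xi e^{-\xi t}d\nu,\qquad \eta(t)=\int_\alpha^\infty\min(\xi,1)e^{-\xi t}d\nu .$$

Direct integration gives $\int_0^\infty\eta=O(\alpha L)$, and $\eta=O(\alpha^2)$ for $t\ge2L/\alpha$. It also gives

$$0<K(t)\le\frac{2\alpha}{1+t},\qquad \int_0^tK=1-\sigma(t)+O(\alpha). \tag{4}$$

Thus the times $s\le t/2$ contribute only $O(\alpha)$ to the convolution of $K$ with a bounded function. Any interval of length at most $\alpha^{-2}$ contributes $O(\alpha L)$.

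**Lemma 1.** *The memory variable satisfies*

$$\dot y=O(\delta+\eta),\qquad y=K*m+O(\alpha L). \tag{5}$$

*There is a variable $Z=re^{i\phi}=-ze^{-i\omega t}+O(\alpha)$ such that, with $I$ now denoting $r^2/2$,*

$$\begin{aligned}\dot I&=\alpha(fA\sin\phi-d)+O\big(r(\delta+\eta)\big),\\ \dot\phi&=\Delta+\alpha fA_I\cos\phi+O\big((\delta+\eta)/r\big).\end{aligned} \tag{6}$$

*Here $\Delta(I,y)=\Omega-\omega+\alpha\Omega_1$, with $\Omega_1$ smooth.*

*Proof.* By (3), Eq. (1) is Eq. (2) with the extra force $P=\alpha f\cos\omega t-\mu R$, where

$$R=(\nu([0,1])-1)x-\int_\alpha^1\mathcal F_\xi(x-m)\,d\nu+\int_1^\infty(x-\mathcal F_\xi x)\,d\nu .$$

We have $\nu([0,1])=1+O(\alpha^2)$, $\nu([\alpha,1])\le\alpha L$ and $\int_1^\infty\xi^{-1}d\nu=O(\alpha)$. Also

$$x-\mathcal F_\xi x=x_0e^{-\xi t}+\int_0^te^{-\xi(t-s)}\dot x\,ds .$$

These facts give the preliminary bounds $P=O(\alpha L+\eta)$ and $\dot y=O(\alpha)$. Hence $\dot z=i\Omega z+O(\alpha L+\eta)$.

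Let $X_n(z,y)$ be the component of $X$ proportional to $e^{in\theta}$. These components decay rapidly in every $C^k$ norm, and

$$x-m=\sum_{n\ne0}X_n,\qquad \dot x=\sum_{n\ne0}in\Omega X_n .$$

For $n\ne0$, one integration by parts gives

$$\int_0^te^{-\xi(t-s)}X_n\,ds=\frac{X_n}{\xi+in\Omega}+\|X_n\|_{C^1}\,O\!\left(\frac{e^{-\xi t}}{1+\xi}+\frac{\alpha L}{\xi}\right), \tag{7}$$

and likewise for $\Omega X_n$. Since $\dot m=O(\alpha L+\eta)$, we also have $m-\mathcal F_\xi m=O(e^{-\xi t}+\alpha L/\xi)$ for $\xi\le1$.

The last bound, inserted in the derivative of (3), proves the first part of (5). The second follows because (7) gives $\mathcal F_\xi(x-m)=O(\alpha L)$ for $\xi\le\alpha$.

Next insert (7) in $R$ and use $\int_0^\infty s(\xi+s)^{-1}d\nu=s^\alpha$. We obtain

$$\begin{aligned}R&=\sum_{n\neq0}\big((in\Omega)^\alpha-1\big)X_n+O(\delta+\eta)\\ &=\alpha\sum_{n\ge1}a_n\Big(\ln(n\Omega)\cos n\theta-\frac\pi2\sin n\theta\Big)+O(\delta+\eta).\end{aligned}$$

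Up to $O(\delta+\eta)$, the equation for $z$ is now a smooth ordinary differential equation. Its polar form is $\dot I=PX_\theta$, $\dot\theta=\Omega-PX_I$.

The divisors in averaging are $j\Omega+k\omega$ with $|k|\le1$. Since $\Omega>\omega/2$, they are bounded away from zero unless $(j,k)=(0,0)$ or $\pm(1,-1)$. One standard averaging step $z\mapsto z+\alpha S(z,y,t)$ removes all the other terms. The homological equation is triangular and is solved by Fourier series under rotations of $z$, so $S$ is smooth at $z=0$. The step adds an error $O(\delta+\eta)$. Averaging $PX_\theta$ and $-PX_I$ over $\theta$, at fixed $\phi=\theta-\omega t-\pi$, gives (6). ∎

The next lemma replaces the convolution in (5) by an algebraic equation.

**Lemma 2.** *Let $\mathcal M$ be Lipschitz, and let $Y(\sigma)$ be a Lipschitz solution of $Y=(1-\sigma)\mathcal M(Y)$. Suppose that $(1-\sigma)\mathcal M'(y)\le1-c$ for almost every $y$ with $|y-Y(\sigma)|\le c$. If $\kappa$ is small and $|m-\mathcal M(y)|\le\kappa$ on $[\alpha^{-2},T]$, then*

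$$|y(t)-Y(\sigma(t))|\le C(\kappa+\alpha L)\quad\text{on }[0,T].$$

*Proof.* Put $E=y-Y(\sigma)$, and work as long as $|E|\le c/2$. Let $G>0$ be a Lipschitz constant of $\mathcal M$. By (4) and (5),

$$E=K*(gE)+O(\kappa+\alpha L),$$

where $g$ is a difference quotient of $\mathcal M$. Thus $|g|\le G$, and $(1-\sigma(t))g(s)\le1-c$ for $s\in[t/2,t]$.

Let $\rho$ be the resolvent of $GK$, defined by $\rho+GK*\rho=GK$. The resolvent of a completely monotone kernel is nonnegative [13], so $0\le\rho\le GK$. Integrating its equation and using (4) gives

$$\int_0^t\rho=\frac{G(1-\sigma)}{1+G(1-\sigma)}+O(\alpha).$$

Add $GK*E$ to both sides of the equation for $E$ and solve:

$$E=G^{-1}\rho*\big((G+g)E\big)+O(\kappa+\alpha L).$$

Here $G+g\ge0$, and the times $s\le t/2$ contribute $O(\alpha)$. Therefore

$$|E(t)|\le\Big(1-\frac c{1+G}\Big)\sup_{[0,t]}|E|+O(\kappa+\alpha L).$$

This proves the estimate and shows that $|E|$ never reaches $c/2$. ∎

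For an oscillator at rest in its well we have $\mathcal M=x_e$. Then

$$Y_0(\sigma)=(1-\sigma)\sqrt{1-\mu\sigma},\qquad x_e(Y_0)=\sqrt{1-\mu\sigma},\qquad \Omega(0,Y_0)^2=2+\mu-3\mu\sigma . \tag{8}$$

The slope condition of Lemma 2 holds, because

$$1-(1-\sigma)x_e'(Y_0)=\frac{2(1-\mu\sigma)}{2+\mu-3\mu\sigma}\ge\frac{2b}3 .$$

As the memory fades, the squared natural frequency rises from $2(1-\mu)$ to $2+\mu$. If $\omega^2$ lies between these values, it is crossed at

$$\sigma_*=\frac{2+\mu-\omega^2}{3\mu},\qquad y_*=Y_0(\sigma_*).$$

Accordingly, we call $\mu<1-\omega^2/2$ underdamped and $\mu>1-\omega^2/2$ overdamped. For $\omega=1$ this agrees with the names given in [5] to $\mu=0.15$ and $\mu=0.8$.

## III. Oscillations amplitude of the resonant orbits

We need the orbits of (2) with $\Omega=\omega$, well beyond the weakly nonlinear range. Let $u>0$ and $w>0$ be small, and put $Q=-uw$ and $c_n=u^n/(1-Q^n)$. Define

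$$\begin{aligned}B&=\frac1{12}-\frac{w}{(1+w)^2}+\sum_{n\ge1}n\,(1-(-w)^n)^2c_n,\\ H&=\frac{w(1-w)}{(1+w)^3}+\sum_{n\ge1}n^2(1-w^{2n})c_n,\\ N&=\frac{1-w}{1+w}-2\sum_{n\ge1}(1-w^{2n})c_n .\end{aligned}$$

Then (2) has a periodic orbit of frequency $\Omega$ with

$$b=6\Omega^2B,\quad \mu y=2\sqrt2\,\Omega^3H,\quad M=\frac{\Omega N}{\sqrt2},\quad a_n=2\sqrt2\,\Omega\,u^{n/2}\frac{1-(-w)^n}{1-Q^n}. \tag{9}$$

To see this, take Weierstrass functions with periods $2\pi$ and $-i\log Q$. By comparison of Laurent expansions, $V(s)=\zeta(s+a)-\zeta(s)-\zeta(a)$ satisfies $V''=2V^3-6\wp(a)V+2\wp'(a)$. Choose $e^{ia}=-w$ and $e^{is_0}=\sqrt u$. Then $x=-i\sqrt2\,\Omega V(\Omega t+s_0)$ solves (2), with $B=-\wp(a)$ and $H=-i\wp'(a)$. The formulas follow from the classical series [14]

$$i\zeta(s)=is\Big(\frac1{12}-2\sum_{n\ge1}\frac{nQ^n}{1-Q^n}\Big)+\frac12+\sum_{n\ne0}\frac{e^{ins}}{1-Q^n},\qquad |Q|<|e^{is}|<1 .$$

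They extend to $u=0$, where the orbit is an equilibrium.

In this section and in Sec. V we assume

$$\frac18<\beta:=\frac{1-\mu}{\omega^2}<\frac12,\qquad 1\le\omega^2<2+\mu . \tag{10}$$

For $\omega=1$ this means $1/2<\mu<7/8$.

**Lemma 3.** *The conditions $\Omega=\omega$ and $6B=\beta$ define a smooth branch of orbits for $0\le u\le1/20$, starting at the equilibrium with $y=y_*$. It has the following properties.*

*(a) Along it, $y$ increases, while $M$ and $\sigma:=1-y/M$ decrease, all with nonzero derivative. The value of $\sigma$ goes from $\sigma_*$ to a negative number.*

*(b) The function*

$$\Phi=\frac dA=\frac{\pi\mu}{2a_1}\sum_{n\ge1}na_n^2 \tag{11}$$

*increases from $0$, with positive derivative for $u>0$.*

*(c) The branch is a graph $I=I_r(y)$. Closed orbits fill the region $0\le I\le I_r(y)$, and $\Omega_I<0$ and $d_I>0$ there.*

*Proof.* We work in the box $0\le u\le1/20$, $0\le w\le2/9$, where $|Q|\le1/90$. Differentiate term by term, using $\partial_uc_n=nu^{n-1}/(1-Q^n)^2$. This gives

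$$\begin{gathered}1\le B_u\le(11/9)^2+0.24<1.75,\qquad -B_w\ge\tfrac{567}{1331}-\tfrac{11}{90}-0.001>0.3,\\ 0<H_u<1.48,\qquad H\ge0.94u,\qquad H_w\ge\tfrac{1053}{14641}-\tfrac1{45}-\tfrac1{400}-0.001>0 .\end{gathered} \tag{12}$$

In the two $w$-derivatives, the fractions bound the rational term and the term $n=1$, and $0.001$ bounds the adverse part of the remaining terms. In the same way $N>0$, $N_u<0$ and $N_w<0$.

*The branch.* We have $B(u,0)\ge1/12$ and $B(u,2/9)\le B(1/20,2/9)<0.014<1/48$. So $6B=\beta$ defines a curve $w(u)$ inside the box, and (12) gives $0<w'=B_u/|B_w|$ and $uw'<0.3$. Along it $H$ increases and $N$ decreases, which gives the monotonicity in (a).

For the endpoint, set $u=1/20$ and $k=(1-w)/(1+w)$. The first terms of the series give

$$6B\ge\tfrac32k^2-1+0.32+0.29(1-k),\qquad \frac{4H}N\ge1-k^2+\frac{0.232}{k-0.099}.$$

Using $k^2/2\ge0.8k-0.32$ and the arithmetic–geometric mean inequality,

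$$6B+\frac{4H}N\ge0.34+0.51(k-0.099)+\frac{0.232}{k-0.099}>1 .$$

Hence $y/M=4\omega^2H/(\mu N)>(\omega^2-b)/\mu\ge1$. This proves (a).

*Growth of the harmonics.* Write $a_n^2=8\Omega^2s_n$. Along any curve $w(u)$ in the box with $|uw'|\le0.3$, put $\lambda_n=us_n'/s_n$. Then

$$\lambda_n=n\frac{1+Q^n}{1-Q^n}+uw'\,\partial_w\ln s_n .$$

Here $|\partial_w\ln s_1|\le2$, and $|\partial_w\ln s_n|<0.94$ for $n\ge2$. Therefore

$$0.37<\lambda_1\le1.6,\qquad |\lambda_n-n|<0.3\quad(n\ge2). \tag{13}$$

On the branch, $\Phi$ is a constant multiple of $\sum ns_n/\sqrt{s_1}$. Every $\lambda_n-\lambda_1/2$ is positive, which proves (b).

*Inner orbits.* Start on the branch, fix $b$ and $y$, and decrease $u$. By (9),

$$\frac{\Omega'}\Omega=-\frac{B_uH_w+|B_w|H_u}{2BH_w+3H|B_w|}<0,\qquad w'=\frac{3HB_u-2BH_u}{2BH_w+3H|B_w|}.$$

As $u$ decreases, $\Omega$ grows, so $0<B<1/12$ and the path cannot reach $w=0$. It cannot leave through $w=2/9$ either. There $H>0.09$ and $B<0.014$, so $w'>0$. On the compact set $0\le6B\le\beta$ the function $H$ is bounded below, so the path continues to $u=0$, where the orbit is $x_e(y)$.

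We have thus obtained a continuous family of distinct, nested orbits. Since $\Omega'=\Omega_II'$ never vanishes and $I'>0$ at $u=0$, we get $I'>0$ and $\Omega_I<0$ throughout.

On this path (12) gives

$$|uw'|\le\max\Big\{\frac{uB_u}{|B_w|},\frac{2uBH_u}{3H|B_w|}\Big\}<0.3,$$

so (13) applies. Put $S_j=\sum n^js_n$. Then $I=4\Omega^3S_2$ and $d=2\pi\mu\Omega^2S_1$, so $d^3/I^2$ is a constant multiple of $S_1^3/S_2^2$. Since $s_n\le u^{n-1}s_1$,

$$\frac{u(3S_1'-2S_2')}{s_1}\ge0.37-\sum_{n\ge2}(2n^2-3n)(n+0.3)\,20^{1-n}>0.37-0.32>0 .$$

Because $S_1\le S_2$ and $S_2'>0$, the ratio $S_1^3/S_2^2$ increases. Hence $d_I>0$. ∎

From now on we parametrize the branch by $\sigma$, and write $M(\sigma)$, $a_n(\sigma)$ and $\Phi(\sigma)$. The threshold is

$$f_c=\Phi(0).$$

For $f<f_c$, let $\sigma_c\in(0,\sigma_*)$ be the unique solution of $\Phi(\sigma_c)=f$.

## IV. Asymptotic time in the underdamped case

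Away from resonance, the forcing does no net work at leading order.

**Lemma 4.** *While the state remains in a compact set on which $\Omega\ne\omega$, the quantity $\hat I=I+\alpha fA\cos\phi/\Delta$ satisfies $d\hat I/dt=-\alpha d+O(\delta+\eta)$. Consequently, for $t\ge t'$,*

$$I(t)\le I(t')e^{-c\alpha(t-t')}+O(\alpha L^2).$$

*Proof.* The function $A\cos\phi/\Delta$ is smooth in $(Z,y)$. By Lemma 1, its time derivative is $-A\sin\phi+O(\alpha+\eta)$. This proves the first claim. The second follows from $d\ge cI$ and $\int\eta=O(\alpha L)$. ∎

Put $\sigma_\varepsilon=\varepsilon(2-\varepsilon)/\mu$, so that $1-\sqrt{1-\mu\sigma_\varepsilon}=\varepsilon$.

**Theorem 1.** *Let $\mu<1-\omega^2/2$. Suppose that $(x_0,v_0)$ lies on an orbit of (2) with $y=0$, inside the right well, whose frequency exceeds $\omega$. Then, for every $f$,*

$$\sup_{t\ge\alpha^{-2}}\big|x(t)-\sqrt{1-\mu\sigma(t)}\big|\to0 .$$

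*For $0<\varepsilon<1-\sqrt b$, we have $\alpha\ln T_{as}(\varepsilon)\to\ln(1/\sigma_\varepsilon)$.*

*Proof.* For $t\le\alpha^{-2}$, (4) and (5) give $y=O(\alpha L)$. The initial orbit and all orbits inside it are nonresonant. By Lemma 4, $I=O(\alpha L^2)$ at a time $t_1=CL/\alpha$.

This bound persists as long as $y$ stays near $[0,1]$, because $\Omega(0,y)>\omega$ there. Thus $m=x_e(y)+o(1)$. Lemma 2 gives $y=Y_0(\sigma)+o(1)$, which keeps $y$ near $[0,1]$ forever.

The limit profile increases strictly to $1$, and its distance from $1$ equals $\varepsilon$ at $\sigma_\varepsilon$. This gives the limit of $\alpha\ln T_{as}$. ∎

## V. Analysis and results in the overdamped case

For $\sigma\le\sigma_*$ with $\Phi(\sigma)\le f$, define the locked oscillation

$$x_r(\sigma,t)=M(\sigma)+\sum_{n\ge1}a_n(\sigma)\cos n\Big(\omega t+\pi+\arcsin\frac{\Phi(\sigma)}f\Big).$$

**Theorem 2.** *Assume (10). Suppose that $(x_0,v_0)$ lies on an orbit of (2) with $y=0$, inside the right well, whose frequency exceeds $\omega/2$. Write $\sigma=\sigma(t)$.*

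*(i) If $f>f_c$, then uniformly for $t\ge\alpha^{-2}$,*

$$x(t)=o(1)+\begin{cases}\sqrt{1-\mu\sigma},&\sigma\ge\sigma_*,\\ x_r(\sigma,t),&0<\sigma\le\sigma_*.\end{cases}$$

*(ii) If $f<f_c$, then uniformly for $t\ge\alpha^{-2}$ with $\sigma$ outside any fixed neighborhood of $\sigma_c$,*

$$x(t)=o(1)+\begin{cases}\sqrt{1-\mu\sigma},&\sigma\ge\sigma_*,\\ x_r(\sigma,t),&\sigma_c<\sigma\le\sigma_*,\\ \sqrt{1-\mu\sigma},&0<\sigma<\sigma_c.\end{cases}$$

*(iii) If $f<f_c$ and $0<\varepsilon<1-\sqrt{1-\mu\sigma_*}$, then*

$$\lim_{\alpha\to0}\alpha\ln T_{as}(\varepsilon)=\ln\frac1{\min(\sigma_c,\sigma_\varepsilon)}. \tag{14}$$

The long-time peak-to-peak amplitude therefore jumps at $f_c$, from $o(1)$ to $2\sum_{n\text{ odd}}a_n(0)+o(1)$. By Lemma 3(b), $\sigma_c\asymp f_c-f$ near the threshold. So the limit (14) diverges like $\ln(1/(f_c-f))$.

### A. Capture and phase locking

Initially $\omega/2<\Omega\le\sqrt{2b}<\omega$. As in Theorem 1, Lemma 4 gives $r=O(\alpha^{1/2}L)$ at a time $t_1=CL/\alpha$. From then on $\eta$ is absorbed in $\delta$. Extend $I_r$ by zero for $y\le y_*$.

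**Lemma 5.** *Let $y_1>y_*$ be an interior point of the branch at which $\Phi<f$. For $t\ge t_1$, as long as $y$ remains in $[-c,y_1]$ with $c$ small,*

$$Z=\sqrt{2I_r(y)}\,e^{i\phi_r(y)}+o(1),$$

*where $\phi_r=\arcsin(\Phi/f)$ is evaluated at the branch point with memory $y$, and $\phi_r=0$ for $y\le y_*$.*

*Proof.* Put $\Delta_0(y)=\Delta(0,y)$. It has positive derivative and vanishes at $y_*+O(\alpha)$. We use two overlapping regions.

*Step 1: $\Delta_0\le-\alpha^{1/3}$.* Near $Z=0$, Eq. (6) reads

$$\dot Z=(i\Delta-\alpha\gamma)Z+i\alpha k+O(\alpha|Z|^2+\delta),$$

with smooth positive $\gamma(y)$ and $k(y)$. Let $Z_0=i\alpha k/(\alpha\gamma-i\Delta_0)$. Then $Z_0=O(\alpha^{2/3})$ and $\partial_yZ_0=O(\alpha^{1/3})$.

Since $\Delta$ is real and $\Delta-\Delta_0=O(|Z|^2)$, the distance $\chi=|Z-Z_0|$ obeys

$$\dot\chi\le-c\alpha\chi+C\alpha^{2/3}\chi^2+C\delta .$$

If $\chi(t')\le\alpha^{2/5}$, as holds at $t_1$, it follows that

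$$\chi(t)\le\chi(t')e^{-c\alpha(t-t')}+C\alpha L^2 . \tag{15}$$

*Step 2: $\Delta_0\ge-2\alpha^{1/3}$.* By Lemma 3, in a fixed thin strip about $I=I_r(y)$ we have

$$\Omega_I\le-c,\qquad d_I\ge c,\qquad d/(fA)\le1-c .$$

Set $\phi=\arcsin(d/fA)$. The remaining condition for a stationary point of the main part of (6) is

$$\mathcal G:=\Omega-\omega+\alpha k_1(I,y)/r=0,$$

where $k_1$ is smooth and $k_1(0,y)\geq c$. We have $-\mathcal G_I\asymp1+\alpha/r^3$ and $\mathcal G_y=O(1+\alpha/r)$, and $\mathcal G$ changes sign across the strip. So there is a unique such stationary point $Z_\ell(y)=r_\ell e^{i\phi_\ell}$, with action $I_\ell$. The equation $\mathcal G=0$ gives $r_\ell\ge c\alpha^{2/3}$ and $I_\ell-I_r=O(\alpha^{1/3})$.

Put $\Lambda=1+\alpha/r_\ell^3$ and $\varpi=(\alpha r_\ell\Lambda)^{1/2}$. With primes denoting $y$-derivatives,

$$\max\Big(c\alpha^{2/3},\frac\alpha{r_\ell}\Big)\le\varpi\le C\alpha^{1/3},\qquad |I_\ell'|\le\frac C\Lambda,\qquad \frac{|I_\ell'|}{I_\ell}+|\phi_\ell'|\le C\alpha^{-2/3}. \tag{16}$$

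Introduce

$$U_1=\frac\Lambda\varpi(I-I_\ell),\qquad U_2=\phi-\phi_\ell .$$

Since $\varpi/\Lambda\le\min(r_\ell^2,\varpi)$, a small fixed ball in $U$ lies in the strip and has $r\asymp r_\ell$. Define

$$\mathcal K=\int_0^I\Delta\,dI+\alpha fA\cos\phi+\alpha d(I_\ell,y)\phi,\qquad W(U,y)=\frac{\mathcal K(I_\ell,\phi_\ell)-\mathcal K(I,\phi)}{\alpha r_\ell}.$$

Subscripts on $W$ denote derivatives in $U$. By (5), (6) and (16),

$$\dot U_1=\varpi W_2-\alpha\tilde\gamma U_1+O(\alpha^{-2/3}\delta),\qquad \dot U_2=-\varpi W_1+O(\alpha^{-2/3}\delta),$$

where $\tilde\gamma=(d(I,y)-d(I_\ell,y))/(I-I_\ell)\asymp1$.

The function $W$ and its gradient vanish at $U=0$. Its Hessian is

$$W_{11}=-\frac{\Delta_I+\alpha fA_{II}\cos\phi}\Lambda\asymp1,\qquad W_{22}=\frac{fA\cos\phi}{r_\ell}\asymp1,$$

$$W_{12}=\frac{\alpha fA_I\sin\phi}\varpi=O(\alpha^{1/3}+|U|).$$

The last bound uses $\sin\phi_\ell=O(r_\ell)$. By (16), the $y$-derivatives of these entries at fixed $U$ are $O(\alpha^{-2/3})$. Hence $W_y=O(\alpha^{-2/3}|U|^2)$.

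Choose a constant $0<c_1\le\frac12\inf\tilde\gamma$, and set $\tilde W=W-c_1(\alpha/\varpi)U_1U_2$. In a small ball, $\tilde W\asymp|U|^2$ and

$$\begin{aligned}\frac{d\tilde W}{dt}&=-\alpha(\tilde\gamma-c_1)U_1W_1-\alpha c_1U_2W_2+O\big(\alpha^{4/3}|U|^2+\alpha^{-2/3}\delta|U|\big)\\ &\le-c\alpha|U|^2+C\alpha^{-2/3}\delta|U| .\end{aligned}$$

Thus, for small $|U(t')|$,

$$|U(t)|\le C|U(t')|e^{-c\alpha(t-t')}+C\alpha^{1/3}L^2 . \tag{17}$$

*Step 3: matching.* In the overlap, $r_\ell\asymp\alpha^{2/3}$ and $Z_\ell-Z_0=O(\alpha^{5/3})$. Also $|U|\asymp\alpha^{-2/3}|Z-Z_\ell|$ near $Z_\ell$. So the residual errors in (15) and (17) have the same size.

Use (15) until $\Delta_0$ reaches $-\alpha^{1/3}$. Then use (17) until $\Delta_0$ returns to $-2\alpha^{1/3}$, if it ever does, and continue alternately. By (5), each stage lasts at least $c\alpha^{1/3}/\delta\gg L/\alpha$. Its exponential term is therefore negligible at its end. Every new stage starts with admissible data, and the constants do not accumulate. ∎

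### B. Persistence and collapse

We now prove Theorem 2. Let $\mathcal M(y)=M(I_r(y),y)$. It equals $x_e(y)$ for $y\le y_*$ and decreases for $y\ge y_*$. Let $Y=Y_0$ for $\sigma\ge\sigma_*$, and let $Y(\sigma)$ be the value of $y$ on the branch for $\sigma\le\sigma_*$. Then $Y$ is strictly decreasing, and Lemma 2 applies to the pair $(\mathcal M,Y)$.

Up to the first time at which $y=y_1$, Lemmas 5 and 2 give

$$y=Y(\sigma)+o(1),\qquad Z=\sqrt{2I_r}\,e^{i\phi_r}+o(1). \tag{18}$$

In particular, $y$ does not reach $-c$. If $f>f_c$, choose $y_1$ slightly larger than $Y(0)$. Then $y$ never reaches $y_1$, which proves (i).

Now let $f<f_c$. Put $y_c=Y(\sigma_c)$ and $m_c=\mathcal M(y_c)$. Fix small numbers $0<\kappa'\ll\kappa$, and take $y_1=y_c-\kappa$. By (18), $y$ reaches $y_1$ at a time $t_2$ with $\sigma(t_2)=\sigma_c+O(\kappa)$.

*Loss of locking.* Let $t_3>t_2$ be the first time at which $|I-I_r(y)|=\kappa'$. Until then, Lemma 2 gives $y=Y(\sigma)+O(\kappa')$.

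An exit through the upper side is impossible. The region $\kappa'/2\le I-I_r\le\kappa'$ is nonresonant, so $\hat I-I_r(y)$ decreases there by Lemma 4, while $\hat I-I=O(\alpha)$.

On the other hand, once $Y(\sigma)\ge y_c+\kappa$, Lemma 3(b) gives $fA-d\le-c\kappa$ for $|I-I_r|\le\kappa'$. By (6), $I-I_r$ then decreases at a rate at least $c\kappa\alpha$, whatever the phase.

Hence $t_3$ is finite, $I(t_3)=I_r-\kappa'$, and $\sigma(t_3)=\sigma_c+O(\kappa)$. On $[t_3/2,t_3]$ we have $m=m_c+O(\kappa)$.

*Collapse.* By Lemma 3(c), the region $I\le I_r-\kappa'/2$ is nonresonant. Lemma 4 gives $I=O(\alpha L^2)$ at $t_4=t_3+CL/\alpha$. In this interval $y$ changes by only $O(\alpha L^3)$.

*No recapture.* The bound on $I$ persists as long as $(y_*+y_c)/2\le y\le2$, and then $m=x_e(y)+o(1)$. In this range $m_c<x_e(y)\le x_e(2)<2$.

Thus, for $t\ge t_4$ and $s\in[t/2,t]\setminus[t_3,t_4]$,

$$m_c-O(\kappa)\le m(s)\le x_e(2)+o(1).$$

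Equations (4) and (5), together with $y_c=(1-\sigma_c)m_c$, give

$$y_c-O(\kappa)\le y(t)\le x_e(2)+o(1).$$

For small $\kappa$, the variable $y$ therefore never leaves the range.

*Final creep.* The function $x_e$ is increasing and concave on $y\ge0$, with $x_e(0)=\sqrt b$. Its chord slope between $Y_0$ and any $y\ge0$ is at most $(x_e(Y_0)-\sqrt b)/Y_0$. Multiplied by $1-\sigma$, this is at most $1-\sqrt b$. So $E=|y-Y_0(\sigma)|$ satisfies

$$E(t)\le(1-\sqrt b)\sup_{[t/2,t]}E+o(1),\qquad t\ge2t_4 .$$

Iteration gives $E=o(1)$ for $t\ge t_4/\alpha$. Since $\sigma(t_4/\alpha)=\sigma_c+O(\kappa)$ and $\kappa$ is arbitrary, (ii) follows.

*Asymptotic time.* Put $\bar\sigma=\min(\sigma_c,\sigma_\varepsilon)$. Once $\sigma$ is below $\bar\sigma$ by a fixed margin, all later values of $x$ lie in an interval of length less than $\varepsilon$.

When $\sigma$ is slightly above $\bar\sigma$, some point of each period has $x<1-\varepsilon$, again by a fixed margin. If $\sigma_\varepsilon<\sigma_c$, this follows from the creep profile. Otherwise it follows from $M(\sigma)<\sqrt{1-\mu\sigma_*}<1-\varepsilon$. Since $x=1+o(1)$ at sufficiently late times, (iii) follows. ∎

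### C. Overdamped case with $\omega=1$

The values $\mu=0.8$ and $\omega=1$ used in [5] satisfy (10). We read their initial condition as $x_0=0.2$, $v_0=0$. Its orbit has turning points $0.2$ and $0.6$, so $\Omega=\sqrt2\,\mathrm{AGM}(0.2,0.6)>0.52$. Theorem 2 therefore applies.

The following numbers come from evaluating the first terms of (9) by hand. They are illustrative and play no role in the proofs. We find $\sigma_*=3/4$ and $f_c\approx0.90$, with $a_1(0)\approx0.67$.

In a run ending at $t=300$, the theorem suggests a jump where the collapse coincides with the end of the run, that is, at $F=\alpha\Phi(300^{-\alpha})$.

| Jump position $\alpha$ in [5] | $F$ used in [5] | $\alpha\Phi(300^{-\alpha})$ |
|---|---|---|
| 0.10 | 0.05 | 0.047 |
| 0.13 | 0.07 | 0.073 |
| 0.152 | 0.10 | 0.093 |

No parameter is fitted. The comparison extrapolates a limit theorem to finite $\alpha$. It suggests that the reported jumps and peaks of $T_{as}$ mark a collapse at the end of the run, and that the true steady-state jump lies near $\alpha=F/f_c$.

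The damping threshold $\mu=1/2$ is also consistent with [6]. There the corresponding amplitude structure is absent at $\mu=0.35$ and visible at $\mu=0.55$.

## VI. Conclusions and discussion

Fractional damping of small order acts as a spring that relaxes like $t^{-\alpha}$. For $\mu>1-\omega^2/2$, within the range (10), this relaxation carries the oscillator into resonance. A force of size $\alpha$ then sustains an oscillation of size one. The series (9) and (11) decide whether it survives and, if it does not, when it ends. Below the threshold, the asymptotic time is exponentially large in $1/\alpha$, and its exponent diverges at the amplitude jump.

The results are asymptotic, and we give no explicit upper bound on the admissible $\alpha$. They describe the motion up to an error that vanishes with $\alpha$, uniformly in time, and do not assert convergence to an exactly periodic orbit. They do not cover $f=f_c$, the chaotic peaks of [5], or initial orbits that cross a resonance during their first decay. The initial condition of [5] at $\mu=0.15$ is of this last kind.

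Two practical consequences follow. The initialization of the memory matters, since it determines the sweep (8). Also, an oscillation that looks steady over many periods may still be a transient, so long-time behavior in this model should be judged by the size of $t^{-\alpha}$.
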